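\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
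\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\begin{document}

\title[Bockstein obstructions and Onn's conjecture]
{Bockstein obstructions and a counterexample to Onn's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Onn conjectured that the complex group algebra of the automorphism
group of a finite module over a discrete valuation ring depends only on
the type of the module and the order of the residue field.
 We disprove this for every finite residue field of odd
characteristic~$p$, using modules with elementary divisors $\pi^6$,
$\pi^4$, and~$\pi^2$.
 The characters of small degree factor through a reduction of
the endomorphism ring, and their number detects the boundary map in
a Bockstein sequence.
 This map can be made to vanish in equal characteristic, but not when
$p$ is a uniformizer.
\end{abstract}

\maketitle

\tableofcontents

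\section*{Introduction}
\medskip

 This paper is about the following question on finite groups.
 Let $\oo$ be a discrete valuation ring with a uniformizer~$\pi$ and
a finite residue field $k$ of order~$q$ and characteristic~$p$.
 For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dotsb)$, put
$$
 G_\lambda(\oo)=\Aut_\oo\bigl(\oo/\pi^{\lambda_1}\oplus
 \oo/\pi^{\lambda_2}\oplus\dotsb\bigr).
$$
 For $\oo=\Z_p$ these are the automorphism groups of finite abelian
$p$-groups, and for $\oo=\F_q[[t]]$ they are the centralizers of
unipotent matrices over~$\F_q$.
 The order of $G_\lambda(\oo)$ is determined by $\lambda$ and~$q$.
 Is the same true of the degrees of its irreducible complex characters,
counted with multiplicities?
 Equivalently, does the algebra $\C[G_\lambda(\oo)]$ depend only on
$\lambda$ and~$q$ up to isomorphism?

 Onn conjectured that it does~\cite[Conjecture~1.2]{Onn}, and proved
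this for partitions with two parts.
 Singla~\cite{Sin} proved it for the groups $\GL_n(\oo/\pi^2)$, and
the groups $\GL_3(\oo/\pi^r)$ in residue characteristic $p>3$ are
treated in~\cite{AKOV,OPS}.
 Analogous results hold over the rings of length two for reductive
groups in very good characteristic~\cite{SV} and for $\SL_n$ in all
characteristics~\cite{Sta}.
 Hadas~\cite{Had} compared Witt vectors with truncated polynomials for
any fixed smooth linear group scheme in large characteristic.
 The one negative result known to us is due to Hassain and
Singla~\cite{HS}.
 It concerns $\SL_2$ in residue characteristic~$2$, and so lies outside
the family~$G_\lambda$.
 As far as we know, the conjecture has remained open.

 We show that it is false.
 Denote by $r_d(\Gamma)$ the number of irreducible characters of
degree~$d$ of a finite group~$\Gamma$.

\begin{mainthm}
 Let $p$ be an odd prime, let $n\ge340\,p^3$ and $N>n^2$, and let
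$\lambda=(6^N,4^n,2^n)$, the exponents denoting multiplicities.
 Let\/ $\oo$ and\/ $\oo'$ be discrete valuation rings with the same
finite residue field of characteristic~$p$.
 Assume that $p$ is a uniformizer of\/~$\oo$ but not of\/~$\oo'$.
 Then there is an integer~$d$ for which
$$
 r_d(G_\lambda(\oo))<r_d(G_\lambda(\oo')).
$$
 In particular, the algebras\/ $\C[G_\lambda(\oo)]$ and\/
$\C[G_\lambda(\oo')]$ are not isomorphic.
\end{mainthm}

 For example, one can take $\oo=\Z_p$ and either $\oo'=\F_p[[t]]$ or
$\oo'=\Z_p[\sqrt p\,]$.
 No attempt was made to optimize the bounds.
 The theorem refutes the conjecture as it was stated.
 It does not decide the special case of the groups $\GL_n(\oo/\pi^r)$,
nor the case $p=2$.

 Our approach comes from Positselski's paper~\cite{Pos}.
 There an exact category is reduced modulo a central element, and
the morphisms before and after the reduction are related by a Bockstein
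long exact sequence.
 The central element may be a prime number or a formal parameter, and
the two cases are handled in the same way.
 This suggests comparing $\oo$ with $\oo'$ by finding a pair of
categories with a common reduction, and then looking at the boundary
maps, which say whether a morphism of the reduced category lifts.
 We use this idea and the initial segment of one such sequence.
 The general reduction construction of~\cite{Pos} is not needed, since
our reduced categories are explicit.

 The boundary map is easy to make nonzero.
 Configurations of subspaces over~$k$ always lift to $k[t]/t^2$ together
with all their endomorphisms, while a configuration going back to
Lazarson~\cite{Laz} shows that this fails over~$\Z/p^2$.
 The main work is to read such a failure off the character degrees.
 We do it in two steps.

 First, we consider the algebra $R_n$ of $2\times2$ block matrices, with
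blocks of size~$n$, in which the products of the two off-diagonal blocks
are set to zero.
 We encode a configuration of subspaces as a character of
the congruence kernel of the group $R_n(\oo/\pi^2)^\times$.
 If this character extends to its stabilizer, then the configuration has
a lift with zero Bockstein map.
 For $\oo'$ all such characters extend, because the reduction
homomorphism splits.
 So a single character that does not extend for~$\oo$ produces
a strict inequality, with no possibility of cancellation.

 Second, we show that the characters of small degree of $G_\lambda(\oo)$
are those of $R_n(\oo/\pi^2)^\times$, up to one-dimensional twists.
 The ring $R_n(\oo/\pi^2)$ is the endomorphism ring of our module in
the stable category of $\oo/\pi^6$-modules, that is, in the homotopy
category of matrix factorizations of~$\pi^6$~\cite{Eis}.
 The many summands $\oo/\pi^6$ are there to force the passage to this
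quotient category.

 Comparing group algebras by extending characters of the congruence
kernel is the method of~\cite{Sin,SV,Sta}, where the extensions do
exist.
 Encoding linear algebra problems by pairs of operators is in
the tradition of Gelfand and Ponomarev~\cite{GP}.
 Our lower bounds for degrees follow the argument of Landazuri and
Seitz~\cite{LS}.

\setcounter{section}{-1}
\Section{Preliminaries}

\setcounter{subsection}{-1}
\subsection{Notation and terminology} \label{notation}
 Throughout, $k$ is a finite field of order~$q$ and characteristic~$p$.
 The letter $W$ denotes a commutative local ring with the residue
field~$k$ and the maximal ideal $\pi W\ne0$, where $\pi^2=0$.
 If $p=0$ in~$W$, then the Teichm\"uller representatives form a subfield
and $W\simeq k[t]/t^2$.
 Free modules are finitely generated.
 A bar denotes reduction modulo~$\pi$, and we identify $\ov L$ with
$\pi L$ for a free $W$-module~$L$.
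 The commutator $ab-ba$ is denoted by $[a,b]$.

 Fix an additive character $\psi\colon W\rarrow\C^\times$ that is
nontrivial on~$\pi W$.
 Its kernel contains no nonzero ideal.
 Hence:
\begin{itemize}
\item[(i)] a $W$-linear form $\ell$ on any $W$-module is zero whenever
$\psi\circ\ell$ is trivial;
\item[(ii)] every additive character of a free $W$-module is
$\psi\circ\ell$ for a unique $W$-linear form~$\ell$.
\end{itemize}
 The second assertion follows from the first by counting.

 For a free module $V$ over a commutative ring, let $R(V)$ be the algebra
of quadruples of endomorphisms of $V$ with the product
\begin{equation} \label{product}
 (g,h,u,v)(g',h',u',v')=(gg',\ hh',\ gu'+uh',\ vg'+hv').
\end{equation}
 We write $R_n(W)=R(W^n)$ and $R_n(k)=R(k^n)$.

\subsection{Clifford theory} \label{clifford}
 Let $\Lambda$ be an associative unital $W$-algebra, free as
a $W$-module.
 The group $\Lambda^\times$ is an extension of $\ov\Lambda{}^\times$ by
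the abelian group $1+\pi\Lambda$.
 The characters of the latter are
$$
 \psi_x(1+\pi g)=\psi(\pi x(\bar g)),\qquad x\in\Hom_k(\ov\Lambda,k).
$$
 The stabilizer of $\psi_x$ in $\Lambda^\times$ is the preimage of
the group of units of the subalgebra
$$
 A(x)=\{\,a\in\ov\Lambda \mid x([a,g])=0
 \text{ for all }g\in\ov\Lambda\,\}.
$$
 We call $i(x)=[\ov\Lambda{}^\times:A(x)^\times]$ the \emph{index}
of~$x$.
 We say that $x$ is \emph{extendable} if $\psi_x$ extends to
a one-dimensional character of its stabilizer.

\begin{lem} \label{no-cancellation}
 Put $\Lambda'=\ov\Lambda\ot_k k[t]/t^2$.
 Suppose that some form on $\ov\Lambda$ is not extendable
for~$\Lambda$, and let $d$ be the smallest index of such a form.
 Then $r_d(\Lambda^\times)<r_d(\Lambda'^\times)$.
\end{lem}

\begin{proof}
 For either group, the irreducible characters are partitioned according
to the orbits of $\ov\Lambda{}^\times$ on the forms~$x$.
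 Those belonging to the orbit of~$x$ correspond bijectively, by
induction, to the irreducible characters of the stabilizer lying
over~$\psi_x$ \cite[Theorem~6.11]{Isa}.
 If $x$ is extendable, then their degrees are $i(x)\rho(1)$, where
$\rho$ runs over the irreducible characters of $A(x)^\times$
\cite[Corollary~6.17]{Isa}.
 Otherwise all their degrees are at least $2i(x)$.

 Every form is extendable for~$\Lambda'$, since its stabilizer is
the semidirect product of $A(x)^\times$ and $1+t\Lambda'$.
 Therefore an orbit that is extendable for $\Lambda$ contributes equally
to the two numbers~$r_d$.
 The other orbits contribute nothing to $r_d(\Lambda^\times)$, while one
of them has index~$d$ and contributes at least~$1$ to
$r_d(\Lambda'^\times)$.
\end{proof}

\Section{The Bockstein Obstruction}

\subsection{Posing the problem}
 An \emph{$r$-system} $S=(U;\iota_1,\dots,\iota_r)$ over a commutative
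ring consists of free modules $U$, $U_1,\dots,U_r$ and linear maps
$\iota_j\colon U_j\rarrow U$.
 A morphism $S\rarrow S'$ is a collection of linear maps
$g_0\colon U\rarrow U'$ and $g_j\colon U_j\rarrow U'_j$ such that
$g_0\iota_j=\iota'_jg_j$.
 Systems form an exact category, in which $\Hom$ and $\Ext^1$ are
the kernel and the cokernel of the map
$$
 \Hom(U,U')\oplus\bigoplus\nolimits_j\Hom(U_j,U'_j)\rarrow
 \bigoplus\nolimits_j\Hom(U_j,U'),\qquad
 (g_0,g_j)\longmapsto(g_0\iota_j-\iota'_jg_j).
$$
 The reduction of the category of systems over $W$ by its central
element~$\pi$ is the category of systems over~$k$.
 If $\wt S$ is a system over $W$ with the reduction~$S$, the snake lemma
gives the Bockstein sequence
$$
 0\rarrow\End(S)\overset{\pi}\rarrow\End(\wt S)\rarrow\End(S)
 \overset{\partial}\rarrow\Ext^1(S,S)\rarrow\dotsb,
$$
an elementary instance of the sequences in~\cite[Section~1]{Pos}.
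 We call $\wt S$ a \emph{full lift} of $S$ if $\partial=0$, that is, if
every endomorphism of $S$ lifts to~$\wt S$.

 Over $k[t]/t^2$, extension of scalars provides a full lift of any
system.
 In this section we show that full lifts need not exist when $p\ne0$
in~$W$, and then relate the vanishing of a Bockstein map to
extendability.

\subsection{A system without full lifts}

\begin{prop} \label{no-full-lift}
 Put $r=2p+3$.
 There is an $r$-system $S$ over $k$ with $\dim U=3p+4$ and
$\dim U_j\le2p+4$ that has no full lift to any ring $W$ in which
$p\ne0$.
\end{prop}

\begin{proof}
 Let $L$ be a vector space with a basis $e_i$ indexed by
$i\in\Z/(p+1)$, and let $\xi_i$ be the coordinates.
 Consider the $r$~vectors
$$
 e_i,\qquad e=\sum\nolimits_i e_i,\qquad w_i=e-e_i.
$$
 The lines $L_1,\dots,L_r$ spanned by them, with their inclusions
into~$L$, form a system~$P$.
 For each of the $2p+3$ linear forms
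$$
 f=\xi_i,\qquad f=\xi_i-\xi_{i+1},\qquad f=\sum\nolimits_i\xi_i,
$$
let $P_f$ be the system formed by the subspaces $f(L_j)\subset k$.
 Then $f$ defines a morphism $P\rarrow P_f$.
 Set $S=P\oplus\bigoplus_fP_f$.

 Suppose that $\wt S$ is a full lift.
 The kernel of the surjection $\End(\wt S)\rarrow\End(S)$ has zero
square, so orthogonal idempotents lift.
 Thus $\wt S$ is a direct sum of lifts $\wt P$ and~$\wt P_f$, and every
morphism~$f$ lifts.
 The system $\wt P$ provides a free module $\wt L$ with vectors
$\tilde e_i$, $\tilde e$,~$\tilde w_i$ lifting the given ones.
 The $j$-th module of $\wt P_f$ is zero whenever $f(L_j)=0$.
 Consequently, each form $f$ has a lift $\tilde f\colon\wt L\rarrow W$
that kills all those of our $r$~vectors whose reductions are killed
by~$f$.

 The vectors $\tilde e_i$ form a basis.
 Rescaling them by elements of $1+\pi W$, we can assume that
$\tilde e=\sum_i\tilde e_i$.
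 Denote the coordinates in this basis by~$y_i$.
 The lift of $\xi_i$ kills $\tilde e_j$ for $j\ne i$, so it is a unit
multiple of~$y_i$.
 It follows that $y_i(\tilde w_i)=0$.
 The lift of $\xi_j-\xi_{j+1}$ kills $\tilde e$ and all $\tilde e_h$
with $h\ne j$, $j+1$, so it is a unit multiple of $y_j-y_{j+1}$.
 It follows that $y_j(\tilde w_i)=y_{j+1}(\tilde w_i)$ for $i\ne j$,
$j+1$.
 Hence $\tilde w_i$ is a unit multiple of $\tilde e-\tilde e_i$.

 Finally, let $f=\sum_i\xi_i$.
 We have $f(w_i)=p=0$ in~$k$, and therefore
$\tilde f(\tilde e_i)=\tilde f(\tilde e)$ for all~$i$.
 Summing over~$i$ gives $\tilde f(\tilde e)=(p+1)\tilde f(\tilde e)$.
 As $f(e)=1$, the element $\tilde f(\tilde e)$ is a unit.
 Thus $p=0$ in~$W$.
\end{proof}

\subsection{Extendable forms have full lifts}
 Let $\Lambda$ be a $\Z^2$-graded $W$-algebra, free as a $W$-module, and
let $\delta\in\Z^2$ be nonzero.
 Let $x$ be a linear form on $\ov\Lambda$ vanishing on all
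the homogeneous components except~$\ov\Lambda_\delta$.
 Then $A=A(x)$ is a graded subalgebra, and
$$
 A_0=\{a\in\ov\Lambda_0\mid x([a,\ov\Lambda_\delta])=0\},\qquad
 A_\delta=\{b\in\ov\Lambda_\delta\mid x([\ov\Lambda_0,b])=0\}.
$$
 Any lift $\tilde x\colon\Lambda_\delta\rarrow W$ of $x$ defines
a two-term complex
$$
 \Lambda_0\rarrow\Hom_W(\Lambda_\delta,W),\qquad
 a\longmapsto\tilde x([a,-]).
$$
 Its reduction has the kernel $A_0$ and the cokernel
$\Hom_k(A_\delta,k)$.
 The next proposition says that the Bockstein map between these two
spaces vanishes for a suitable~$\tilde x$.

\begin{prop} \label{extendable-full}
 Assume that $p$ is odd, that $\Lambda_{3\delta}=0$, and that $x$ is
extendable.
 Then $x$ has a $W$-linear lift $\tilde x\colon\Lambda_\delta\rarrow W$
such that every element of $A_0$ is the reduction of some
$a\in\Lambda_0$ with $\tilde x([a,\Lambda_\delta])=0$.
\end{prop}

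\begin{proof}
 Let $\chi$ be an extension of $\psi_x$ to its stabilizer, and let
$B\subset\Lambda_\delta$ be the preimage of~$A_\delta$.
 Products of three elements of $B$ vanish.
 So for $b$, $b'\in B$ the elements $1\pm b$ and $1+bb'$ lie in
the stabilizer, and
$$
 (1+b)(1+b')=(1+b+b')(1+bb'),\qquad
 (1-b)(1-b')=(1-b-b')(1+bb').
$$
 Hence $\theta(b)=\chi(1+b)/\chi(1-b)$ is an additive character of~$B$.
 On $\pi\Lambda_\delta\subset B$ it is given by
$\theta(\pi g)=\psi(2\pi x(\bar g))$.

 Extend $\theta$ to a character of $\Lambda_\delta$.
 Since $2$ is invertible, by~(ii) the extension can be written as
$\psi\circ2\tilde x$ for a $W$-linear form~$\tilde x$.
 By~(i) and the formula for $\theta(\pi g)$, the form $\tilde x$ is
a lift of~$x$.

 Let $a\in\Lambda_0$ be any lift of a unit of~$A_0$.
 It belongs to the stabilizer, so conjugation by~$a$ preserves $B$
and~$\theta|_B$.
 By~(i), the form $g\mapsto\tilde x(aga^{-1})-\tilde x(g)$
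on~$\Lambda_\delta$ vanishes on~$B$.
 Thus it is equal to $\pi\ell(\bar g)$, where $\ell$ is a form on
$\ov\Lambda_\delta$ vanishing on~$A_\delta$.
 Now $A_\delta$ is the common kernel of the space of forms $x([c,-])$,
\ $c\in\ov\Lambda_0$.
 So $\ell=x([c,-])$ for some~$c$.
 Put $a'=a(1-\pi c)$.
 Since $\bar a$ preserves~$x$, for all $g\in\Lambda_\delta$ we get
$$
 \tilde x(a'ga'^{-1})=\tilde x(aga^{-1})-\pi x([c,\bar g])=\tilde x(g).
$$
 Substituting $ga'$ for $g$ shows that
$\tilde x([a',\Lambda_\delta])=0$.

 We have found the required lifts for all units of~$A_0$.
 The elements admitting such lifts form a subspace, and
a finite-dimensional algebra over a finite field with $q>2$ is spanned
by its units.
\end{proof}

\Section{A Character That Does Not Extend}

\subsection{Encoding a system} \label{encoding}
 Let $S=(U;\iota_1,\dots,\iota_r)$ be a system over~$k$.
 Choose free $W$-modules $\wt U$ and $\wt U_j$ lifting the vector spaces
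$U$ and~$U_j$.
 For integers $a\le b$, let $I[a,b]$ be the free $W$-module with
a basis $\epsilon_a,\dots,\epsilon_b$ and the operator $z$ given by
$z\epsilon_i=\epsilon_{i+1}$ for $i<b$ and $z\epsilon_b=0$.
 Put
$$
 V=V^0\oplus V^1,\qquad
 V^0=\bigoplus\nolimits_{j=1}^r\wt U_j\ot I[-j,j],\qquad
 V^1=\wt U\ot I[0,r].
$$
 Give the elements $y\ot\epsilon_i$ of $V^s$ the degree $(i,s)$.
 Then $E=\End_W(V)$ is a $\Z^2$-graded algebra, $z\in E_{(1,0)}$, and
the trace form is a perfect pairing between $E_\gamma$
and~$E_{-\gamma}$.
 Define $\iota\in\ov E_{(0,1)}$ by
$\iota(y\ot\epsilon_0)=\iota_j(y)\ot\epsilon_0$ for $y\in U_j$, and let
it vanish on the other homogeneous components of~$\ov V$.

\begin{lem} \label{commutant}
\textup{(a)} The map $[z,-]\colon\ov E_{(0,0)}\rarrow\ov E_{(1,0)}$ is
surjective. \par
\textup{(b)} The elements of $E_{(0,0)}$ commuting with~$z$ are
exactly the direct sums of operators $g_j\ot1$ and $g_0\ot1$, where
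$g_j\in\End(\wt U_j)$ and $g_0\in\End(\wt U)$. \par
\textup{(c)} For any maps $b_j\colon\wt U\rarrow\wt U_j$, the rule
$b(y\ot\epsilon_i)=\sum_{j\ge i}b_j(y)\ot\epsilon_i$ on $V^1$ defines
an element $b\in E_{(0,-1)}$ commuting with~$z$, and
$\tr(\iota\bar b)=\sum_j\tr(\iota_j\bar b_j)$.
\end{lem}

\begin{proof}
 A map $I[a,b]\rarrow I[c,d]$ that commutes with~$z$ and raises
the indices by~$s$ is determined by the image of~$\epsilon_a$.
 Such maps form a free module of rank one if $c\le a+s\le d\le b+s$, and
vanish otherwise.
 The same holds over~$k$.

 For $s=-1$ these inequalities fail for every pair of intervals
$[-j,j]$, \ $[-j',j']$, and also for the pair $[0,r]$, \ $[0,r]$.
 So $[z,-]$ is injective on $\ov E_{(-1,0)}$, which gives part~(a) by
duality.
 For $s=0$ they hold for $[-j,j]$, \ $[-j',j']$ only when $j=j'$, which
gives part~(b).
 They also hold for $s=0$ and the pair $[0,r]$, \ $[-j,j]$, so
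the operator in part~(c) commutes with~$z$.
 Only the terms with $\epsilon_0$ contribute to $\tr(\iota\bar b)$.
\end{proof}

 Let $\Lambda=R(V)$.
 Grade it by declaring $(g,h,u,v)$ to be of degree~$\gamma$ when
$$
 g,\,h\in E_\gamma,\qquad u\in E_{\gamma+(-1,1)},\qquad
 v\in E_{\gamma+(0,1)}.
$$
 This is compatible with the product~\eqref{product}.
 Put $\delta=(0,-1)$.
 Then
$$
 \Lambda_\delta=E_{(0,-1)}\oplus E_{(0,-1)}\oplus E_{(-1,0)}\oplus
 E_{(0,0)}.
$$
 Furthermore, $\Lambda_{3\delta}=0$, because $E_{(i,s)}=0$ for
$s\le-2$.
 The linear form
$$
 x_S(g,h,u,v)=\tr(\iota g)+\tr(zu)+\tr(v)
$$
on $\ov\Lambda$ vanishes on all the homogeneous components
except~$\ov\Lambda_\delta$.

\subsection{Recovering a lift}

\begin{prop} \label{recovering}
 If $p$ is odd and the form $x_S$ is extendable, then $S$ has a full
lift to~$W$.
\end{prop}

\begin{proof}
 Let $\tilde x$ be the lift provided by
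Proposition~\ref{extendable-full}.
 It has the form
$$
 \tilde x(m_1,m_2,m_3,m_4)=\tr(X_1m_1)+\tr(X_2m_2)+\tr(Ym_3)+\tr(Tm_4),
$$
where $X_1$, $X_2\in E_{(0,1)}$, \ $Y\in E_{(1,0)}$, and
$T\in E_{(0,0)}$ reduce to $\iota$, $0$, $z$, and~$1$, respectively.
 In particular, $T$ is invertible.
 For $a=(g,h,u,v)\in\Lambda_0$ and $m=(m_1,m_2,m_3,m_4)\in
\Lambda_\delta$, the formula~\eqref{product} gives
\begin{multline*}
 \tilde x([a,m])=\tr\bigl(m_1([X_1,g]+Tv-uY)\bigr)
 +\tr\bigl(m_2([X_2,h]+Yu-vT)\bigr)\\
 +\tr\bigl(m_3(Yg-hY)\bigr)+\tr\bigl(m_4(Th-gT)\bigr).
\end{multline*}
 So $\tilde x([a,\Lambda_\delta])=0$ if and only if
\begin{equation} \label{four-equations}
 [X_1,g]=uY-Tv,\quad [X_2,h]=vT-Yu,\quad Yg=hY,\quad Th=gT.
\end{equation}

 An endomorphism $\phi=(\phi_0,\phi_j)$ of $S$ acts on $\ov V$ by
the operators $\phi_j\ot1$ and $\phi_0\ot1$, and this action commutes
with $z$ and~$\iota$.
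 Thus $(\phi,\phi,0,0)$ satisfies the
equations~\eqref{four-equations} modulo~$\pi$, i.e., it belongs
to~$A(x_S)_0$.
 By the choice of~$\tilde x$, it lifts to a solution $(g,h,u,v)$
of~\eqref{four-equations} over~$W$.

 Put $Z=TY$ and $X=X_1+TX_2T^{-1}$.
 These lift $z$ and~$\iota$, and do not depend on~$\phi$.
 The last two equations imply $[Z,g]=0$.
 Conjugating the second equation by $T$ and adding it to the first, we
get
$$
 [X,g]=[uT^{-1},Z].
$$
 By Lemma~\ref{commutant}(a), the operator $Z$ is conjugate to $z$ by
an element of $1+\pi E_{(0,0)}$.
 Such a conjugation does not change any reductions.
 So we have obtained a lift $X\in E_{(0,1)}$ of~$\iota$ with
the following property: every $\phi\in\End(S)$ has a lift
$g\in E_{(0,0)}$ such that
$$
 [z,g]=0\quad\text{and}\quad[X,g]=[u',z]\quad\text{for some }u'\in E.
$$

 Define maps $\tilde\iota_j\colon\wt U_j\rarrow\wt U$ by requiring that
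$\tr(Xb)=\sum_j\tr(\tilde\iota_jb_j)$ for all the operators~$b$ of
Lemma~\ref{commutant}(c).
 By that lemma, they form a lift $\wt S$ of~$S$.
 Write $g=(g_0,g_j)$ as in Lemma~\ref{commutant}(b).
 The operator $[g,b]$ corresponds to the collection
$(g_jb_j-b_jg_0)$.
 Hence
$$
 \sum\nolimits_j\tr\bigl((\tilde\iota_jg_j-g_0\tilde\iota_j)b_j\bigr)
 =\tr(X[g,b])=\tr([X,g]b)=\tr(u'[z,b])=0.
$$
 As the maps $b_j$ are arbitrary, $g$ is an endomorphism of $\wt S$
lifting~$\phi$.
\end{proof}

\subsection{Bounding the index}
 For the next subsections we need a form that is not extendable and
whose index is small compared to~$q^{n^2}$.

\begin{thm} \label{two-cycle-theorem}
 Let $p$ be odd, let $p\ne0$ in~$W$, and let $n\ge340\,p^3$.
 Then there is an integer $d<q^{n^2}-1$ such that
$$
 r_d\bigl(R_n(W)^\times\bigr)<r_d\bigl(R_n(k[t]/t^2)^\times\bigr).
$$
\end{thm}

\begin{proof}
 Apply the construction of Subsection~\ref{encoding} to the system $S$
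of Proposition~\ref{no-full-lift}.
 The rank $m$ of the module $V$ satisfies
$$
 m\le(2p+4)(r^2+2r)+(3p+4)(r+1)=(2p+4)(4p^2+19p+19)\le42\,p^3,
$$
so $n>8m$.
 By Proposition~\ref{recovering}, the form $x=x_S$ on $R_m(k)$ is not
extendable.

 Let $e\in R_n(W)$ be the idempotent $(e_0,e_0,0,0)$, where $e_0$ is
the projection onto the first $m$ coordinates.
 Then $eR_n(W)e=R_m(W)$.
 Define a form on $R_n(k)$ by $\hat x(g)=x(ege)$.
 The algebra $A(\hat x)$ contains the block diagonal subalgebra
$A(x)\times R_{n-m}(k)$.
 So the embedding $a\mapsto a+1-e$ takes the stabilizer of $\psi_x$ into
that of $\psi_{\hat x}$, and it pulls $\psi_{\hat x}$ back to~$\psi_x$.
 Therefore $\hat x$ is not extendable either.

 For $q\ge3$ one has $|\GL_s(k)|>q^{s^2}/2$.
 Consequently,
$$
 i(\hat x)\le\frac{|R_n(k)^\times|}{|R_{n-m}(k)^\times|}
 <4q^{4n^2-4(n-m)^2}<q^{8mn}\le q^{n^2-n}<q^{n^2}-1.
$$
 It remains to apply Lemma~\ref{no-cancellation}.
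\end{proof}

\Section{Automorphism Groups of Finite Modules}

\subsection{The reduction homomorphism}
 Let $\oo$ be any discrete valuation ring with the residue field~$k$.
 Put $W=\oo/\pi^2$ and
$$
 M=F\oplus M_0,\qquad F=(\oo/\pi^6)^N,\qquad
 M_0=(\oo/\pi^4)^n\oplus(\oo/\pi^2)^n,
$$
so that $G=\Aut(M)$ is the group $G_\lambda(\oo)$ for
$\lambda=(6^N,4^n,2^n)$.

 An endomorphism of $M_0$ is a block matrix
$\left(\begin{smallmatrix}g&\pi^2u\\v&h\end{smallmatrix}\right)$ with
$g\in\Mat_n(\oo/\pi^4)$ and $h$, $u$, $v\in\Mat_n(W)$.
 In a product of two such matrices, the off-diagonal blocks contribute
$\pi^2uv'$ to the upper left block and zero to the lower right one.
 The ideal $\pi^2\End(M_0)$ consists of the matrices with
$g=\pi^2Z$, \ $Z\in\Mat_n(W)$, and the other blocks zero.
 Thus the reduction modulo the central element~$\pi^2$ is
$$
 \End(M_0)/\pi^2\End(M_0)=R_n(W).
$$

 Every map $M_0\rarrow F$ has its image in $\pi^2F$.
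 Since $F$ is a free $\oo/\pi^6$-module, a check on the cyclic summands
shows that all compositions $M_0\rarrow F\rarrow M_0$ lie in
$\pi^2\End(M_0)$.
 So taking the $M_0$-block modulo~$\pi^2$ is a ring homomorphism
$\End(M)\rarrow R_n(W)$.
 Together with the determinant of the action on $\pi^4M\simeq W^N$, it
defines a group homomorphism
$$
 \rho\colon G\rarrow R_n(W)^\times\times W^\times.
$$
 It is surjective already on the block diagonal subgroup
$\Aut(F)\times\Aut(M_0)$.

\subsection{Characters of small degree}

\begin{prop} \label{small-degree}
 Let $N>n^2$.
 Then every irreducible representation $\tau$ of $G$ of degree less than
$q^{n^2}-1$ factorizes through~$\rho$.
\end{prop}

\begin{proof}
 Write elements of $G$ as block matrices with respect to
$M=F\oplus M_0$.
 The $F$-block~$\alpha$ of an automorphism is invertible, since modulo
$\pi^2$ it is the action on~$\pi^4M$.
 So we have a decomposition
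\begin{equation} \label{gauss}
 \begin{pmatrix}\alpha&\beta\\ \gamma&\sigma\end{pmatrix}=
 \begin{pmatrix}1&0\\ \gamma\alpha^{-1}&1\end{pmatrix}
 \begin{pmatrix}\alpha&0\\0&\sigma-\gamma\alpha^{-1}\beta\end{pmatrix}
 \begin{pmatrix}1&\alpha^{-1}\beta\\0&1\end{pmatrix}.
\end{equation}
 Hence the kernel of $\rho$ is generated by the two unipotent subgroups
$1+\Hom(M_0,F)$ and $1+\Hom(F,M_0)$, together with the elements
\begin{equation} \label{diagonal}
 \diag(\alpha,\,1+\pi^2Z),\qquad
 \det\alpha\in1+\pi^2\oo/\pi^6,\quad Z\in\Mat_n(W).
\end{equation}

 Let $C$ be a finite $\oo/\pi^6$-module.
 The group $\GL_j(\oo/\pi^6)$ acts on~$C^j$, and any orbit of nontrivial
characters of $C^j$ has at least $q^j-1$ elements.
 Indeed, multiplying a character by a power of~$\pi$ reduces the claim to
the action of $\GL_j(k)$ on a direct sum of copies of~$k^j$.
 So a representation of $C^j\rtimes\GL_j(\oo/\pi^6)$ of degree less than
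$q^j-1$ is trivial on~$C^j$.

 Applying this with $j=N$, we see that $\tau$ is trivial on the two
unipotent subgroups.
 Applying it with $j=N-1$ to the groups of elementary matrices in
a fixed column, we see that $\tau$ is trivial on
$\SL_N(\oo/\pi^6)\subset\Aut(F)$.
 By~\eqref{gauss}, the operators $\tau(\diag(\alpha,1))$ now commute with
$\tau(G)$.
 So they are scalars, depending only on $\det\alpha$.
 For $c\in\oo$, let $\omega(c)$ be the scalar corresponding to
$\det\alpha=1+\pi^2c$.

 For any $\beta\colon M_0\rarrow F$ and $\gamma\colon F\rarrow M_0$,
apply~\eqref{gauss} to the product $(1+\beta)(1+\gamma)$.
 Its diagonal factor is
$\diag(1+\beta\gamma,\,(1+\gamma\beta)^{-1})$, whence
$$
 \tau(\diag(1,\,1+\gamma\beta))=\tau(\diag(1+\beta\gamma,\,1)).
$$
 Let $\beta$ map the $j$-th summand $\oo/\pi^4$ to the first summand of
$F$ by multiplication with~$\pi^2$, and let $\gamma$ map the latter to
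the $i$-th summand $\oo/\pi^4$ by multiplication with~$c$.
 Then $\gamma\beta=\pi^2ce_{ij}$, where $e_{ij}$ is a matrix unit, while
$\det(1+\beta\gamma)$ is $1+\pi^2c$ for $i=j$ and $1$ otherwise.
 The map $Z\mapsto1+\pi^2Z$ is a homomorphism on the additive group
$\Mat_n(W)$.
 We conclude that $\omega$ is an additive character of $\oo$ factorizing
through~$W$, and that
$$
 \tau(\diag(1,\,1+\pi^2Z))=\omega(\tr Z)
 \quad\text{for all }Z\in\Mat_n(W).
$$
 In view of~\eqref{diagonal}, it remains to show that $\omega$ is
trivial.

 For $u$, $v\in\Mat_n(W)$, consider the automorphisms
$a_u=\left(\begin{smallmatrix}1&\pi^2u\\0&1\end{smallmatrix}\right)$ and
$b_v=\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$ of~$M_0$,
extended by the identity on~$F$.
 They satisfy $a_ub_v=(1+\pi^2uv)\,b_va_u$, so
$$
 \tau(a_u)\tau(b_v)=\omega(\tr uv)\,\tau(b_v)\tau(a_u).
$$
 Thus the set of characters of the abelian group $\{b_v\}$ occurring
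in~$\tau$ is stable under multiplication by the characters
$v\mapsto\omega(\tr uv)$.
 If $\omega$ is nontrivial, then such a character can only be trivial
when $u\in\pi\Mat_n(W)$.
 So there are at least $q^{n^2}$ of them, which contradicts the bound on
the degree of~$\tau$.
\end{proof}

\begin{cor} \label{counting}
 For $N>n^2$ and $d<q^{n^2}-1$, one has
$$
 r_d(G_\lambda(\oo))=q(q-1)\,r_d\bigl(R_n(\oo/\pi^2)^\times\bigr).
$$
\end{cor}

\begin{proof}
 The homomorphism $\rho$ is surjective, and $W^\times$ is an abelian
group of order $q(q-1)$.
\end{proof}

\subsection{Proof of the Main Theorem}
 Since $p$ is a uniformizer of~$\oo$, we have $p\ne0$ in $W=\oo/\pi^2$.
 Since $p$ lies in the square of the maximal ideal of~$\oo'$,
the quotient of $\oo'$ by this square is isomorphic to $k[t]/t^2$.
 Let $d<q^{n^2}-1$ be the integer provided by
Theorem~\ref{two-cycle-theorem}.
 By Corollary~\ref{counting} applied to both rings,
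\begin{multline*}
 r_d(G_\lambda(\oo))=q(q-1)\,r_d\bigl(R_n(W)^\times\bigr)\\
 <q(q-1)\,r_d\bigl(R_n(k[t]/t^2)^\times\bigr)=r_d(G_\lambda(\oo')).
\end{multline*}
 The number $r_d(\Gamma)$ is the number of simple factors $\Mat_d(\C)$
of the algebra $\C[\Gamma]$.
 So the two group algebras are not isomorphic. \qed

\begin{rem}
 The groups $R_n(-)^\times$ are the points of a smooth affine group
scheme over~$\Z$ with connected fibers.
 So Theorem~\ref{two-cycle-theorem} also shows that the comparison
results of~\cite{Sin,SV,Sta} over rings of length two do not extend to
all such group schemes, at any odd prime.
 There is no conflict with~\cite{Had}, as our $n$ grows with~$p$.
\end{rem}

 We finish with two questions that the argument leaves open.
 The assumption $p\ne2$ is needed only in Proposition~\ref{extendable-full}
and in a numerical estimate.
 In that proposition it is essential to the proof, as the character
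$\theta$ gives no information about~$x$ when $2\pi=0$.

\begin{qu}
 Does Onn's conjecture fail in residue characteristic~$2$?
\end{qu}

 Proposition~\ref{small-degree} depends on having summands of three
different lengths, and we have no substitute for it when $\lambda$ is
rectangular.

\begin{qu}
 Are there $p$, $n$, and $r$ for which the algebras
$\C[\GL_n(\Z/p^r)]$ and $\C[\GL_n(\F_p[t]/t^r)]$ are not isomorphic?
\end{qu}

\bigskip
\end{document}
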